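\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
{\theoremstyle{definition}\newtheorem{remark}[lemma]{Remark}}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{step}{Step}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\Hred}{\underline{H}}
\newcommand{\betar}{\underline{\beta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
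\newcommand{\om}{\omega}
\newcommand{\actson}{\curvearrowright}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{center}
{\boldmath\LARGE\bf A short proof of the cross section formula for\\[0.5ex] $L^2$-Betti numbers of locally compact groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give a short proof of the theorem of Kyed, Petersen and Vaes that the reduced and unreduced $L^2$-Betti numbers of a unimodular locally compact group are those of any cross section equivalence relation, divided by the covolume of the cross section. The proof consists in sampling Hilbert modules of cocycles along the cross section. It uses no crossed products and no resolutions, and it takes from the dimension theory of algebraic modules only the definition. Ergodicity of the action is not needed.
\end{abstract}

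\section{Introduction}

The $L^2$-Betti numbers of Atiyah \cite{At76} were extended to all countable groups by Cheeger and Gromov \cite{CG86}, and to countable probability measure preserving (pmp) equivalence relations by Gaboriau \cite{Ga02}. For a unimodular, locally compact, second countable (lcsc) group $G$, Petersen \cite{Pe11} applied a semifinite version of L\"uck's dimension \cite{Lu02} to continuous cohomology and to its reduced version. This gives two sequences of invariants,
$$\beta^n_{(2)}(G) = \dim_{LG} H^n(G,L^2(G)) \quad\text{and}\quad \betar^n_{(2)}(G) = \dim_{LG} \Hred^n(G,L^2(G)) \; .$$
Kyed, Petersen and Vaes \cite{KPV15} showed that both can be computed on a cross section of a free pmp action of $G$. From this they derived the proportionality formula for lattices and a number of vanishing theorems. There are easier arguments for the lattice formula when the lattice is cocompact or $G$ is totally disconnected \cite{Pe11,PST18}, but we know of no other proof of the cross section formula. The aim of this note is to give a simpler one.

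\subsection{Notation and conventions}

Throughout, $G$ is a unimodular lcsc group with a fixed Haar measure $\lambda$. We write $N = LG$ for its von Neumann algebra, $u_g \in N$ for the canonical unitaries and $\Tr$ for the Plancherel trace on $N$ and on $\M_m(N)$. By \cite{St74}, the topology of $G$ comes from a proper left invariant metric $\rho$. The open ball of radius $r$ around $e$ is denoted by $U_r$.

Hilbert modules over a von Neumann algebra with a trace are assumed to be separable. The \emph{rank} $\rk T$ of a module map $T$ into a Hilbert module is the Murray--von Neumann dimension of the closure of its image. Recall that this dimension is faithful and countably additive. By polar decomposition, a bounded module map $T : \cH \to \cK$ satisfies
\begin{equation}\label{eq.rank}
\dim \cH = \dim \Ker T + \rk T \quad\text{and}\quad \rk T = \rk T^* \; .
\end{equation}

\subsection{Statement of the theorem}

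Let $G \actson (X,\mu)$ be an essentially free pmp action on a standard probability space. A Borel set $Y \subset X$ is a \emph{cross section} if $GY$ is conull and the action map $\theta : G \times Y \to X$ is injective on $\cU \times Y$ for some neighborhood $\cU$ of $e$. The $G$-orbits cut out a countable Borel equivalence relation $\cR$ on $Y$. The formula $\theta_*(\lambda_{|\cU} \times \nu) = \covol Y \cdot \mu_{|\cU Y}$ determines an $\cR$-invariant probability measure $\nu$ on $Y$ and a constant $0 < \covol Y < \infty$. Their construction is recalled in Appendix \ref{appB}.

\begin{theoremletter}[{\cite[Theorem A]{KPV15}, stated there for ergodic actions}]\label{thm.A}
In this situation, for all $n \geq 0$,
$$\beta^n_{(2)}(G) = \betar^n_{(2)}(G) = \frac{1}{\covol Y}\, \beta_n^{(2)}(\cR) \; .$$
\end{theoremletter}

The proof in \cite{KPV15} changes coefficients from $LG$ to $L^\infty(X) \rtimes G$, identifies this crossed product with an amplification of $L\cR$, and compares resolutions by Fr\'echet bimodules. It also develops a dimension theory for inverse limits and their non-Hausdorff quotients. We replace these parts by three observations.
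\begin{enumerate}
\item The unreduced number $\beta^n_{(2)}(G)$ is already detected by \emph{Hilbert} modules of cocycles that contain no nonzero coboundary (Lemma \ref{lem.test}).
\item Each $y \in Y$ determines a net in $G$, and a cocycle on $G$ is a coboundary as soon as its sample on this one net is a coboundary (Lemma \ref{lem.sampling}). So we can return from $\cR$ to $G$ by evaluating at a point.
\item If $P$ is a Hilbert $LG$-module, then $L^2(Y,P)$ is a Hilbert $L\cR$-module, and its dimension is $\covol Y \cdot \dim_{LG} P$ (Lemma \ref{lem.covol}).
\end{enumerate}
As a result, the only $L\cR$-dimensions that we compute are those of Hilbert modules.

Apart from textbook material, we quote Blanc's theorem that continuous cochains may be replaced by locally square integrable ones, and Gaboriau's formulas \eqref{eq.Gab} and \eqref{eq.compression}. All three are used in \cite{KPV15} as well. Everything else is proved below, and no result of \cite{KPV15} is used.

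Several ingredients are borrowed. The reduction to a cocompact cross section is an idea of \cite{KPV15}. Sampling is Pansu's method for proving quasi-isometry invariance of $L^p$-cohomology \cite{Pa95}, which was brought to lcsc groups in \cite{SS18,BR20}. The third observation extends the Atiyah--Schmid formula for lattices \cite{AS77} and replaces the trace computation in \cite[Section 4.3]{KPV15}. The appendices contain short proofs of known facts, among them a lemma of Cheeger and Gromov on which \cite{KPV15} also relies. Our contribution is the first observation and the way in which the three are combined in Section \ref{subsec.proof}.

\section{\boldmath Scalar cochains and $L^2$-Betti numbers of locally compact groups}

\subsection{Cochains at bounded scale}

Let $\Omega$ be a metric measure space in which the balls of any given radius have uniformly bounded measure. For integers $k \geq 1$, let $C^n_k(\Omega)$ be the $L^2$-space of the set of tuples in $\Omega^{n+1}$ of diameter at most $k$, with norm $\|\cdot\|_k$. Let $C^n(\Omega)$ be the Fr\'echet space of measurable functions on $\Omega^{n+1}$ for which all $\|\cdot\|_k$ are finite. In degree $-1$, these spaces are zero. The operator
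$$(d\al)(x_0,\ldots,x_{n+1}) = \sum_{i=0}^{n+1} (-1)^i \al(x_0,\ldots,\widehat{x_i},\ldots,x_{n+1})$$
is bounded for each $\|\cdot\|_k$. We write $Z^n(\Omega)$ and $B^n(\Omega)$ for the cocycles and coboundaries in $C^n(\Omega)$, and $Z^n_k(\Omega)$ for the cocycles in $C^n_k(\Omega)$. We put $\Hred^n_k(\Omega) = Z^n_k(\Omega)/\overline{d C^{n-1}_k(\Omega)}$.

We regard a right Hilbert $N$-module as a unitary representation of $G$ through $g \cdot \xi = \xi u_g^*$. The Hilbert $N$-modules are then the subrepresentations of multiples of the regular representation, and the bounded module maps are the intertwiners. In particular, diagonal left translation makes each $C^n_k(G)$ a Hilbert $N$-module, so that $C^n(G)$ is an $N$-module.

By Blanc's theorem (\cite{Bl79}, see also \cite[Theorem 3]{SS18}), the inclusion of the continuous bar complex $C(G^n,L^2(G))$ into $L^2_{\mathrm{loc}}(G^n,L^2(G))$ induces isomorphisms in cohomology and in reduced cohomology. As $G$ is unimodular, the change of variables
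$$\al(g_0,\ldots,g_n) = f(g_0^{-1}g_1,\ldots,g_{n-1}^{-1}g_n)(g_0^{-1})$$
identifies the latter complex with $C^n(G)$, topologically and $N$-linearly (cf.\ \cite[Theorem 10]{SS18}). Thus
\begin{equation}\label{eq.model}
H^n(G,L^2(G)) = Z^n(G)/B^n(G) \quad\text{and}\quad \Hred^n(G,L^2(G)) = Z^n(G)/\overline{B^n(G)} \; .
\end{equation}

\subsection{Hilbert modules of cocycles}

The dimension of an arbitrary right $N$-module $V$ is defined in \cite[Appendix B]{Pe11} as
\begin{equation}\label{eq.dim}
\dim_N V = \sup \{ \Tr q \mid q \in \M_m(N) \text{ a projection},\ \Tr q < \infty,\ qN^m \text{ embeds in } V \} \; .
\end{equation}
This agrees with the definition in \cite{KPV15} by Remark \ref{rem.def}, and with the Murray--von Neumann dimension by Lemma \ref{lem.closure}. Since $qN^m$ is projective, an embedding of it into a quotient of $V$ lifts to $V$. So passing to a quotient cannot increase the dimension, and $\betar^n_{(2)}(G) \leq \beta^n_{(2)}(G)$.

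By a \emph{Hilbert module of $n$-cocycles} we mean a Hilbert $N$-module $P$ with a continuous $N$-linear inclusion $P \subset Z^n(G)$.

\begin{lemma}\label{lem.test}
For every real $t < \beta^n_{(2)}(G)$, there is a Hilbert module of $n$-cocycles $P$ such that $t < \dim_N P < \infty$ and $P \cap B^n(G) = \{0\}$.
\end{lemma}
\begin{proof}
By \eqref{eq.model}, \eqref{eq.dim} and projectivity, $Z^n(G)$ has a submodule $V \cong qN^m$ with $t < \Tr q < \infty$ and $V \cap B^n(G) = \{0\}$. Choose weights $\eps_k > 0$ so small that finitely many generators of $V$, and hence all of $V$, belong to
$$\cH = \Bigl\{ \al \in Z^n(G) \Bigm| \sum_k \eps_k \|\al\|_k^2 < \infty \Bigr\} \; .$$
This is a closed submodule of the weighted Hilbert sum of the $C^n_k(G)$, so it is a Hilbert module of $n$-cocycles. Let $P$ be the closure of $V$ in $\cH$. By Lemma \ref{lem.closure}, $\dim_N P = \Tr q$.

Let $\al \in P \cap B^n(G)$. The sum $V + \al N$ is direct, so $\Tr q + \dim_N \al N \leq \dim_N P$ by \eqref{eq.dim}. Hence $\dim_N \al N = 0$, and Lemma \ref{lem.closure} gives $\al = 0$.
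\end{proof}

\section{\boldmath $L^2$-Betti numbers of countable equivalence relations}\label{sec.R}

This section recalls what we need from \cite{Ga02}. Let $\cR$ be a countable pmp equivalence relation on $(Y,\nu)$, with classes $[y]$ and von Neumann algebra $L\cR$. Let $(\cH_y)$ be a measurable field of Hilbert spaces with a unitary action of $\cR$. Suppose that there is a measurable equivariant field of isometries $J_y : \cH_y \to \ell^2([y],\cK)$, where $\cK$ is a fixed Hilbert space and $\cR$ acts on the targets by identity maps. Then $\int^\oplus \cH_y \, d\nu$ is a Hilbert $L\cR$-module, and
\begin{equation}\label{eq.diag}
\dim_{L\cR} \int_Y^\oplus \cH_y \, d\nu(y) = \int_Y \tr \bigl( (J_y J_y^*)_{y,y} \bigr) \, d\nu(y) \; .
\end{equation}
Here $(\,\cdot\,)_{y,y}$ is the diagonal matrix entry at $y$, and $\tr$ is the usual trace of operators on $\cK$. Uniformly bounded, measurable, equivariant fields of operators give bounded module maps.

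Assume that the classes carry a Borel metric for which the balls of any given radius have uniformly bounded cardinality, and equip them with counting measure. Then
$$C^n_k(\cR) = \int_Y^\oplus C^n_k([y]) \, d\nu(y)$$
is a complex of \emph{finite dimensional} Hilbert $L\cR$-modules. Denote its cocycles by $Z^n_k(\cR)$ and its reduced cohomology by $\Hred^n_k(\cR)$. With the maps given by restriction, we have
\begin{equation}\label{eq.Gab}
\beta_n^{(2)}(\cR) = \sup_k b_k \; , \quad\text{where}\quad b_k = \inf_{l \geq k} \, \rk \bigl( Z^n_l(\cR) \to \Hred^n_k(\cR) \bigr) \; .
\end{equation}
Indeed, the Rips complexes $\Sigma_k$ of the classes are uniformly locally bounded, and they exhaust the full simplex on each class, which is contractible. So $\beta_n^{(2)}(\cR)$ is the $\sup_k \inf_l$ of the ranks of the maps induced by $\Sigma_k \subset \Sigma_l$ in reduced $L^2$-homology \cite[Proposition 3.9 and D\'efinition 3.14]{Ga02}. Taking adjoints gives \eqref{eq.Gab}. It does not matter that we use ordered tuples rather than oriented simplices. The usual homotopy between antisymmetrization and the identity is given by a universal formula inside each simplex, so it is bounded, equivariant and compatible with the inclusions.

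Finally, if a Borel set $A \subset Y$ meets every class and carries the normalized restriction of $\nu$, then by \cite[Corollaire 5.5]{Ga02},
\begin{equation}\label{eq.compression}
\beta_n^{(2)}(\cR) = \nu(A) \, \beta_n^{(2)}(\cR_{|A}) \; .
\end{equation}

\section{Comparing a group with its cross sections}

\subsection{Reduction to a cocompact cross section}\label{subsec.red}

We now work in the setting of Theorem \ref{thm.A}. After removing an invariant null set, the action is free and $X = GY$. Give each orbit the metric $\rho(x,gx) = \rho(e,g)$, so that $g \mapsto g^{-1}x$ is an isometry of $G$ onto $Gx$. Call a subset of $X$ \emph{separated} if any two distinct points of it in the same orbit are at distance at least $2$. We rescale $\rho$ so that $U_2 \subset \cU$, which makes $Y$ separated. The following known facts are proved in Appendix \ref{appB}.

\begin{proposition}\label{prop.cross}\mbox{}
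\begin{enumerate}
\item If $\theta$ is injective on a Borel set $D \subset G \times Y$, then $(\lambda \times \nu)(D) = \covol Y \cdot \mu(\theta(D))$.
\item There is a separated cross section $Y' \supset Y$ with $U_3 Y' = X$.
\end{enumerate}
\end{proposition}

Let $\nu'$ be the measure on $Y'$. The first statement, applied to both cross sections, shows that $\nu/\covol Y$ is the restriction of $\nu'/\covol Y'$. In particular, $\covol Y' = \nu'(Y) \covol Y$. By \eqref{eq.compression}, the right hand side in Theorem \ref{thm.A} is the same for $Y$ and $Y'$. \emph{So we assume from now on that $Y$ is separated and that $U_3 Y = X$.}

For $y \in Y$, put $\Lambda_y = \{\gamma \in G \mid \gamma^{-1} y \in Y\}$. The balls $\gamma U_1$, $\gamma \in \Lambda_y$, are disjoint, so the metric on the classes is as required in Section \ref{sec.R}. We identify $\Lambda_y$ with $[y]$ through $\gamma \mapsto \gamma^{-1} y$. Then $e$ corresponds to $y$, and $(sy,y) \in \cR$ acts as the left translation $\Lambda_y \to \Lambda_{sy} = s\Lambda_y$.

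Since $\theta$ is countable-to-one, we can choose a Borel map $\pi : X \to Y$ with $x \in U_3 \pi(x)$ for all $x$ and $\pi(uy) = y$ for all $u \in U_1$, $y \in Y$. Define $\pi_y : G \to \Lambda_y$ by $\pi_y(g)^{-1} y = \pi(g^{-1} y)$. For $g \in G$, $\gamma \in \Lambda_y$ and $(sy,y) \in \cR$, we have
\begin{equation}\label{eq.pi}
\rho(g,\pi_y(g)) < 3 \; , \qquad \pi_y(\gamma U_1) = \{\gamma\} \; , \qquad \pi_{sy}(sg) = s \pi_y(g) \; .
\end{equation}

\subsection{Dimension and covolume}

If $P$ is a Hilbert $N$-module, we let $(sy,y) \in \cR$ act on the constant field with fiber $P$ by $\xi \mapsto s \cdot \xi$.

\begin{lemma}\label{lem.covol}
This makes $L^2(Y,P)$ a Hilbert $L\cR$-module of dimension $\covol Y \cdot \dim_N P$.
\end{lemma}
\begin{proof}
Decomposing $P$ as a direct sum, we may assume that it is a closed left invariant subspace of $L^2(G)$ with $\dim_N P < \infty$. By the definition of the Plancherel trace, the projection $p$ onto $P$ is right convolution by a function $f$ with $\|f\|_2^2 = \dim_N P$. Cutting $G$ into the fibers of $\pi_y$ gives isometries
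$$J_y : P \to \ell^2(\Lambda_y, L^2(G)) \; , \qquad (J_y \xi)(\gamma) = \gamma^{-1} \cdot \bigl( 1_{\pi_y^{-1}(\gamma)} \, \xi \bigr) \; ,$$
which are equivariant by \eqref{eq.pi}. The diagonal entry of $J_y J_y^*$ at $e$ is $1_{F_y} \, p \, 1_{F_y}$, where $F_y = \pi_y^{-1}(e)$. Its trace is
$$\| p \, 1_{F_y} \|_{\mathrm{HS}}^2 = \int_{F_y} \int_G |f(t^{-1} g)|^2 \, dg \, dt = \lambda(F_y) \dim_N P \; .$$
Now $\theta$ maps the set $\{(g,y) \mid g^{-1} \in F_y\} = \{(g,y) \mid \pi(gy) = y\}$ bijectively onto $X$. By Proposition \ref{prop.cross} and unimodularity, $\int_Y \lambda(F_y) \, d\nu(y) = \covol Y$. We conclude by \eqref{eq.diag}.
\end{proof}

\subsection{Sampling cochains on a net}

For $y \in Y$, a cochain $\al$ on $G$ and a cochain $\om$ on $\Lambda_y$, put
\begin{align*}
(S_y \al)(\gamma_0,\ldots,\gamma_n) &= \text{the mean of $\al$ over } \gamma_0 U_1 \times \cdots \times \gamma_n U_1 \; ,\\
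(T_y \om)(g_0,\ldots,g_n) &= \om(\pi_y(g_0),\ldots,\pi_y(g_n)) \; .
\end{align*}
Both maps commute with $d$, and both are measurable and equivariant in $y$. The Cauchy--Schwarz inequality and \eqref{eq.pi} give
\begin{equation}\label{eq.ST}
\|S_y \al\|_k^2 \leq \lambda(U_1)^{-n-1} \|\al\|_{k+2}^2 \; , \qquad \|T_y \om\|_k^2 \leq \lambda(U_3)^{n+1} \|\om\|_{k+6}^2 \; , \qquad S_y T_y = \id \; .
\end{equation}
In particular, the $S_y$ define bounded $L\cR$-linear cochain maps $S : L^2(Y,C^n_{k+2}(G)) \to C^n_k(\cR)$.

\begin{lemma}\label{lem.sampling}
If $\al \in Z^n(G)$ and $S_y \al \in B^n(\Lambda_y)$ for some $y \in Y$, then $\al \in B^n(G)$.
\end{lemma}
\begin{proof}
Given points $g_j \in G$, choose $g_j'$ independently and uniformly in $\pi_y(g_j) U_1$, and write $\mathbb{E}$ for the expectation. Then $\rho(g_j,g_j') < 4$ and $(T_y S_y \al)(g_0,\ldots,g_n) = \mathbb{E}\, \al(g_0',\ldots,g_n')$. For $\xi \in C^m(G)$ and $0 \leq i < m$, put
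$$(h_i \xi)(g_0,\ldots,g_{m-1}) = \mathbb{E}\, \xi(g_0,\ldots,g_i,g_i',\ldots,g_{m-1}') \; .$$
We apply the Cauchy--Schwarz inequality and integrate out the variables $g_j$, $j > i$, each of which lies in $g_j' U_4$. This gives
$$\|h_i \xi\|_k^2 \leq \lambda(U_1)^{i-m} \, \lambda(U_4)^{m-1-i} \, \|\xi\|_{k+8}^2 \; .$$
So $h = \sum_i (-1)^i h_i$ maps $C^m(G)$ to $C^{m-1}(G)$. The usual prism identity for the simplices $(g_j)$ and $(g_j')$ becomes $T_y S_y - \id = dh + hd$ after taking expectations. If $d\al = 0$ and $S_y \al = d\eta$, it follows that $\al = d(T_y \eta - h\al)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.A}}\label{subsec.proof}

We prove two inequalities. Both use Lemma \ref{lem.CG}, which says that the rank passes to inverse limits of finite dimensional Hilbert modules.

\begin{step}\label{step1}
$\covol Y \cdot \beta^n_{(2)}(G) \leq \beta_n^{(2)}(\cR)$.
\end{step}
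\begin{proof}
Let $P$ be a finite dimensional Hilbert module of $n$-cocycles with $P \cap B^n(G) = \{0\}$, and put $E_0 = L^2(Y,P)$. By Lemmas \ref{lem.test} and \ref{lem.covol}, it is enough to show that $\dim_{L\cR} E_0 \leq \beta_n^{(2)}(\cR)$.

Sampling gives bounded module maps $S : E_0 \to Z^n_l(\cR)$ for all $l$, compatible with restriction. Hence the induced map $E_0 \to \Hred^n_k(\cR)$ has rank at most $b_k$. The rank of
$$E_0 \oplus C^{n-1}_k(\cR) \to Z^n_k(\cR) : (v,\eta) \mapsto Sv - d\eta$$
therefore exceeds that of $d : C^{n-1}_k(\cR) \to Z^n_k(\cR)$ by at most $b_k$. By \eqref{eq.rank}, its kernel $E_k$ satisfies
$$\dim_{L\cR} E_k \geq \dim_{L\cR} E_0 + \dim_{L\cR} Z^{n-1}_k(\cR) - b_k \; .$$
The coordinate projection $E_k \to E_0$ has kernel $Z^{n-1}_k(\cR)$, so that
\begin{equation}\label{eq.count}
\dim_{L\cR} E_0 \leq b_k + \rk(E_k \to E_0) \leq \beta_n^{(2)}(\cR) + \rk(E_k \to E_0) \; .
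\end{equation}

Restricting $\eta$ gives an inverse system $E_0 \leftarrow E_1 \leftarrow E_2 \leftarrow \cdots$. Let $(v,\eta_k)_k$ be an element of its limit. For almost every $y$, the $\eta_k(y)$ glue to a cochain $\eta(y) \in C^{n-1}(\Lambda_y)$ with $S_y v(y) = d\eta(y)$. By Lemma \ref{lem.sampling}, $v(y) \in P \cap B^n(G) = \{0\}$. So the map $\varprojlim E_k \to E_0$ is zero, and by Lemma \ref{lem.CG}, the last term in \eqref{eq.count} tends to $0$.
\end{proof}

\begin{step}\label{step2}
$\beta_n^{(2)}(\cR) \leq \covol Y \cdot \betar^n_{(2)}(G)$.
\end{step}
\begin{proof}
Fix $k$. The image of $Z^n(G)$ in $\Hred^n_{k+2}(G)$ is a quotient of $Z^n(G)/\overline{B^n(G)}$. By Lemma \ref{lem.closure}, its closure $Q$ satisfies $\dim_N Q \leq \betar^n_{(2)}(G)$. Being a bounded cochain map, $S$ induces a bounded module map
$$\overline{S} : L^2(Y,Q) \to \Hred^n_k(\cR) \; .$$
Let $\om \in \varprojlim_l Z^n_l(\cR)$, viewed as a field of cocycles $\om(y) \in Z^n(\Lambda_y)$. By \eqref{eq.ST}, the classes of the cocycles $T_y \om(y) \in Z^n(G)$ form an element of $L^2(Y,Q)$, which $\overline{S}$ sends to the class of $\om$. Lemma \ref{lem.CG}, applied to $\Hred^n_k(\cR) \leftarrow Z^n_k(\cR) \leftarrow Z^n_{k+1}(\cR) \leftarrow \cdots$, and Lemma \ref{lem.covol} now give
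$$b_k = \rk\bigl( \varprojlim Z^n_l(\cR) \to \Hred^n_k(\cR) \bigr) \leq \rk \overline{S} \leq \dim_{L\cR} L^2(Y,Q) \leq \covol Y \cdot \betar^n_{(2)}(G) \; .$$
It remains to take the supremum over $k$.
\end{proof}

Since $\betar^n_{(2)}(G) \leq \beta^n_{(2)}(G)$, Steps \ref{step1} and \ref{step2} prove Theorem \ref{thm.A}, as an equality in $[0,\infty]$. \hfill\qedsymbol

\appendix

\section{Two lemmas on Hilbert modules}\label{appA}

The first lemma is a standard part of the theory in \cite{Lu02,Pe11}. It follows directly from \eqref{eq.dim}.

\begin{lemma}\label{lem.closure}
If $V$ is a submodule of a Hilbert $N$-module, then $\dim_N V$ is the Murray--von Neumann dimension of $\overline{V}$. If $V \cong qN^m$ for a projection $q$, both are equal to $\Tr q$.
\end{lemma}
\begin{proof}
Let $\xi \in V^m$ be a row. The normal positive functional $x \mapsto \langle \xi x, \xi \rangle$ on $\M_m(N)$ has the form $x \mapsto \Tr(\zeta x \zeta)$ for a positive $\zeta \in L^2(\M_m(N))$. Let $q_\xi$ be the support of $\zeta$. For every column $a \in N^m$, we have $\|\xi a\|^2 = \langle \xi a a^*, \xi \rangle = \|\zeta a\|_2^2$. Hence $\xi a = 0$ if and only if $q_\xi a = 0$, and
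$$\xi N^m \cong q_\xi N^m \; , \qquad \overline{\xi N^m} \cong q_\xi L^2(N)^m \; .$$
Every embedding $qN^m \to V$ has the form $a \mapsto \xi a$ with $\xi = \xi q$, and injectivity forces $q_\xi = q$. So the closure of its image has Murray--von Neumann dimension $\Tr q$. As $\Tr$ is semifinite, we conclude that $\dim_N V$ is the supremum of the Murray--von Neumann dimensions of the closures of the finitely generated submodules of $V$. By normality of $\Tr$, this is the dimension of $\overline{V}$.
\end{proof}

The second lemma is due to Cheeger and Gromov \cite[Lemma 2.1]{CG86}.

\begin{lemma}\label{lem.CG}
Let $E_0 \leftarrow E_1 \leftarrow \cdots$ be finite dimensional Hilbert $L\cR$-modules connected by contractive module maps $r$. Then $\rk(\varprojlim E_l \to E_0) = \lim_l \rk(E_l \to E_0)$.
\end{lemma}
\begin{proof}
For $l \geq k$, let $F_{k,l}$ be the closure of the image of $E_l$ in $E_k$, and put $F_k = \bigcap_l F_{k,l}$. The dimensions being finite, $\dim F_{k,l}$ decreases to $\dim F_k$. Since $r$ maps $F_{k+1,l}$ densely into $F_{k,l}$, we have
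$$\dim F_{k,l} \leq \dim \overline{r F_{k+1}} + \dim (F_{k+1,l} \ominus F_{k+1}) \; .$$
Letting $l \to \infty$, we see that the submodule $r F_{k+1}$ of $F_k$ is dense. Given $x_0 \in F_0$ and $\eps > 0$, choose inductively $x_k \in F_k$ with $\|r x_k - x_{k-1}\| < 2^{-k} \eps$. The limits $z_k = \lim_l r^{l-k} x_l$ exist and form an element of $\varprojlim E_l$ with $\|z_0 - x_0\| < \eps$. So the image of $\varprojlim E_l$ in $E_0$ has closure $F_0$.
\end{proof}

\begin{remark}\label{rem.def}
The definition of $\dim_N V$ in \cite{KPV15} is the supremum of $\Tr q$ over all projections $p \in N$ of finite trace and $q \in \M_m(pNp)$ such that $q(pNp)^m$ embeds in $Vp$. This equals \eqref{eq.dim}. Indeed, every projection $q$ of finite trace lies in such an $\M_m(pNp)$: take for $p$ the join of the supports of its diagonal entries. For a row $\xi = \xi q \in V^m$, the map $a \mapsto \xi a$ is injective on $qN^m$ if and only if it is injective on $q(pNp)^m$, because $\xi a = 0$ implies $\xi a a^* = 0$.
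\end{remark}

\section{Two facts about cross sections}\label{appB}

We prove Proposition \ref{prop.cross}. The first part is a classical case of Connes' transverse measures \cite{Co79}, and we argue as in \cite[Appendix B]{KPV15}. For the second part, we use a variant of Slutsky's proof \cite[Section 2]{Sl17} of a theorem of Conley. All sets and functions below are Borel because $\theta$ is countable-to-one (Lusin--Novikov, \cite[Theorem 18.10]{Ke95}).

\medskip\noindent{\bf Proof of 1.} Define a measure on $G \times Y$ by
$$m(D) = \int_X \# \bigl( D \cap \theta^{-1}(x) \bigr) \, d\mu(x) \; .$$
It is nonzero, finite on $U_1 \times Y$, and invariant under left translation in the first variable. By uniqueness of Haar measure, $\lambda \times \nu = c \, m$ for a unique probability measure $\nu$ and constant $0 < c < \infty$. This constructs $\nu$ and $\covol Y = c$, and proves the statement.

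To see that $\nu$ is $\cR$-invariant, let $y \mapsto s(y) y$ be a Borel bijection between Borel sets $A, A' \subset Y$. The injection $(g,y) \mapsto (g s(y)^{-1}, s(y) y)$ preserves the fibers of $\theta$, and hence preserves $m$. It sends $U_1 \times A$ to a subset of $G \times A'$ whose fibers over $A'$ are right translates of $U_1$. By unimodularity, $\nu(A) = \nu(A')$.

\medskip\noindent{\bf Proof of 2.} Take a countable dense set $\Gamma \subset G$ and a countable algebra $\mathcal{A}$ of Borel subsets of $Y$ that separates points. For $s \in \Gamma$ and $A \in \mathcal{A}$, the set $sA \setminus (U_2 \setminus \{e\}) s A$ is separated. Enumerate these sets as $W_1, W_2, \ldots$. For each $x \in X$, the set $\{g \mid g^{-1} x \in Y\}$ is uniformly discrete, so $U_2 x \cap sY$ is finite. Each point of $sY$ can thus be isolated from its neighbors in $sY$ by some $sA$. Hence the $W_j$ cover $\Gamma Y$, which is dense in every orbit. Put
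$$Y_0 = Y \; , \qquad Y_j = Y_{j-1} \cup (W_j \setminus U_2 Y_{j-1}) \; , \qquad Y' = \bigcup_j Y_j \; .$$
Then $Y'$ is separated, so the action map is injective on $U_1 \times Y'$. Moreover $\Gamma Y \subset U_2 Y'$, and therefore $X = U_3 Y'$. \hfill\qedsymbol

\end{document}
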